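# Spatial Correlations Restore Continuum Diffusion in Rugged Energy Landscapes at a Square-Root Threshold Above One Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Metropolis hopping on a one-dimensional Gaussian landscape recovers Zwanzig's diffusion law when the correlation length $\lambda$ is large compared with $\beta\epsilon\,a$. Here $\epsilon$ is the roughness, $\beta$ the inverse temperature and $a$ the lattice spacing. We treat every dimension $d\ge2$ and prove that the controlling parameter there is $s=(\beta\epsilon)^{1/2}a/\lambda$. The lattice and continuum diffusion constants agree within a factor $\exp[C(s+s^2)]$ for every local monotone hopping rule, and within $\exp(Cs^2)$ for heat-bath rates. The logarithm of the ratio of the heat-bath to the Metropolis diffusion constant is of exact order $\min(s,1)$. All constants are uniform down to zero temperature. In the plane, the Metropolis diffusion constant is asymptotic to $D_0\exp(-\beta^2\epsilon^2/2)$ if and only if $s\to0$. The main step is a proof that, above one dimension, rare steep features of the landscape do not dominate the dissipation at any temperature.

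## 1. Introduction

A charge carrier in an organic glass, an adatom on a disordered surface and a protein exploring its conformations all move over energy surfaces that fluctuate from place to place. Zwanzig [1] found that Brownian motion in a one-dimensional Gaussian landscape of variance $\epsilon^2$ has diffusion constant $D_0e^{-\beta^2\epsilon^2}$. Whether a hopping particle obeys the same law depends on how the energies of neighboring sites are correlated.

The usual model is a centered stationary Gaussian field with

$$\mathbb E[\eta(x)\eta(x')]=\epsilon^2\exp\!\big[-(x-x')^2/\lambda^2\big],\tag{1}$$

sampled on a lattice of spacing $a$. For Metropolis (Miller–Abrahams) rates in one dimension, Banerjee, Biswas, Seki and Bagchi [2] obtained

$$D_{\rm M}=\frac{D_0e^{-\beta^2\epsilon^2}}{1+\operatorname{erf}\!\big(\tfrac12\beta\epsilon\sqrt{1-e^{-a^2/\lambda^2}}\big)}.\tag{2}$$

Bagchi [3] recently explained the recovery of Zwanzig's law through the suppression of three-site traps. By Eq. (2), recovery at strong disorder requires $\lambda\gg\beta\epsilon\,a$.

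These results rely on resistances adding in series. Ref. [2] left higher dimensions open, and Seki, Bagchi and Bagchi [4] treated them in an effective-medium approximation. In the planar continuum, Keller–Dykhne duality gives the exact counterpart of Zwanzig's law, $D_0e^{-\beta^2\epsilon^2/2}$ [5,6].

The difference between lattice and continuum has been expanded in powers of the variance by Romeu and Noetinger [7]. At strong disorder, critical-path arguments [8] and network asymptotics for a fixed smooth landscape [9] locate the bottlenecks at saddle points. Severo [10] proved that the percolation threshold of a smooth Gaussian field is approximated by those of discretized versions. To our knowledge, no earlier result controls the ratio of the lattice and continuum diffusion constants for $d\ge2$ when $\beta\epsilon$ and $\lambda/a$ grow together.

The difficulty is that a Gaussian landscape contains arbitrarily steep and sharply curved regions. At low temperature these could control transport, and in one dimension they do. We prove that they do not for $d\ge2$, and we deduce how much correlation is needed.

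## 2. The resistor-network route and the main result

### 2.1 Hopping rules

Measure length in units of $\lambda$ and energy in units of $\epsilon$, and put $b=\beta\epsilon$ and $h=a/\lambda$. The covariance is then $K(x)=e^{-x\cdot x}$. Elsewhere, lengths of vectors are taken in the maximum norm.

An edge $e=\{x,y\}$ of $h\mathbb Z^d$ has midpoint $x_e$, and we write $Q_e=x_e+[-h,h]^d$. The rates are

$$k_{x\to y}=k_0e^{-b[V_e(\eta)-\eta(x)]},\qquad D_0=k_0a^2 .\tag{3}$$

We call $V$ a *local rule* if:

- $V_e$ is a nondecreasing function of the restriction of $\eta$ to $Q_e$;
- $V_e(0)=0$, and $V_e(\eta+t)=V_e(\eta)+t$ for constants $t$;
- $V$ commutes with the symmetries of the lattice, including translations.

Every local rule is 1-Lipschitz in the supremum norm and lies between $V_e^-=\min_{Q_e}\eta$ and $V_e^+=\max_{Q_e}\eta$. The Metropolis and heat-bath rules are

$$V^{\rm M}_e=\max\{\eta(x),\eta(y)\},\qquad V_e^{\rm H}=\frac1b\ln\frac{e^{b\eta(x)}+e^{b\eta(y)}}2 .\tag{4}$$

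Let $D_{\rm M}$ and $D_{\rm H}$ be their diffusion constants. Let $D_{\rm c}$ be that of overdamped Brownian motion in the same landscape, with bare diffusivity $D_0$.

**Theorem.** *Let $d\ge2$, $\beta\epsilon\ge1$, $a\le\lambda$ and $s=(\beta\epsilon)^{1/2}a/\lambda$. There are constants $c,C>0$, depending only on $d$, such that:*

*(a) For every local rule, $|\ln(D/D_{\rm c})|\le C(s+s^2)$.*

*(b) $|\ln(D_{\rm H}/D_{\rm c})|\le Cs^2$.*

*(c) $c\min(s,1)\le\ln(D_{\rm H}/D_{\rm M})\le C\min(s,1)$.*

*(d) For $d=2$,*

$$c\min(s,1)\le\ln\frac{D_0e^{-\beta^2\epsilon^2/2}}{D_{\rm M}}\le C(s+s^2).\tag{5}$$

By (b) and (c), $\ln(D_{\rm c}/D_{\rm M})$ is of exact order $s$ whenever $s$ is below a constant depending only on $d$. The square root in $s$ is therefore sharp in every dimension $d\ge2$.

### 2.2 Conductivity and dissipation

We use the standard representation $D=D_0\sigma/\mathbb Ee^{-b\eta}=D_0e^{-b^2/2}\sigma$ [11]. Here $\sigma$ is the effective conductivity of the network with conductances $c_e=e^{-bV_e}$, or of the continuum with conductivity $e^{-b\eta}$.

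We work on a torus of side $L\in h\mathbb N$, with $K$ replaced by its periodization. Define

$$\sigma_L(V)=\frac{h^{d-2}}{L^d}\min_{u-x_1\ \rm periodic}\ \sum_ec_e(\nabla_eu)^2,\tag{6}$$

where $\nabla_eu$ is the increment of $u$ along $e$. Define $\sigma_L^{\rm c}$ in the same way from $L^{-d}\int e^{-b\eta}\,\nabla u\cdot\nabla u$.

In infinite volume, $\sigma$ is the infimum of the mean dissipation over stationary gradient fields of mean $e_1$. Likewise, $1/\sigma$ is the infimum over divergence-free currents of mean $e_1$. In both principles it suffices to use bounded trial fields generated by local functions of the landscape [12]. Inserting these fields on the torus gives $\limsup\mathbb E\sigma_L^{\pm1}\le\sigma^{\pm1}$. Jensen's inequality then gives $\mathbb E\ln\sigma_L\to\ln\sigma$.

It is therefore enough to estimate $\mathbb E\ln\sigma_L$. Throughout, $L$ is sufficiently large in terms of all other parameters. **Constants never depend on $b$, $h$, $L$ or the rule.**

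Let $u$ be the minimizer in Eq. (6), and set

$$F=-\frac1b\ln\sigma_L,\qquad m_e=\frac{c_e(\nabla_eu)^2}{\sum_{e'}c_{e'}(\nabla_{e'}u)^2}=\frac{\partial F}{\partial V_e}.$$

Thus $m_e$ is the fraction of the power dissipated in $e$. We write $m(f)=\sum_em_ef(x_e)$ for a function $f$, and $m(A)=m(\mathbf 1_A)$ for a set $A$. Angular brackets denote the dissipation-weighted average

$$\langle f\rangle=\mathbb E\sum_em_ef_e .$$

For two local rules $V$ and $V'$,

$$\mathbb E\ln\frac{\sigma_L(V)}{\sigma_L(V')}=b\int_0^1\langle V'-V\rangle_t\,dt,\tag{7}$$

where the subscript refers to the local rule $(1-t)V+tV'$. As a functional of $\eta$, $F$ is nondecreasing. For almost every $t$, with $m$ evaluated at $\eta+tf$,

$$\sum_em_e\min_{Q_e}f\le\frac{d}{dt}F(\eta+tf)\le\sum_em_e\max_{Q_e}f.\tag{8}$$

### 2.3 Relation between the lattice and the continuum

A classical finite-element argument places the continuum between two networks. Consider the uniform density on $[-h/2,h/2]$ and the triangular density on $[-h,h]$. Let $\omega_e$ be the product density centered at $x_e$ that is triangular along $e$ and uniform across it. Let $\omega'_e$ be uniform along $e$ and triangular across it. Define the local rules

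$$V_e^{\rm res}=\frac1b\ln\int\omega_ee^{b\eta},\qquad V_e^{\rm con}=-\frac1b\ln\int\omega'_ee^{-b\eta}.$$

Then

$$\sigma_L(V^+)\le\sigma_L(V^{\rm res})\le\sigma_L^{\rm c}\le\sigma_L(V^{\rm con})\le\sigma_L(V^-).\tag{9}$$

The outer inequalities follow from monotonicity. For the inner ones, note that $h^d\omega_e$ and $h^d\omega'_e$ each sum to one over the edges of a given direction $i$.

Averaging a continuum potential $U$ over cubes of side $h$ centered at the sites gives a lattice potential with increments $h\int\omega_e\partial_iU$. The Cauchy–Schwarz inequality then gives the second inequality in Eq. (9). Conversely, the multilinear interpolant of a lattice potential $u$ has $\partial_iU=\sum_{e\parallel i}h^{d-1}\omega'_e\nabla_eu$. Convexity of the square gives the third.

We also need the values of these rules on a linear landscape $p\cdot x$. Put $\Upsilon(t)=\ln[\sinh(t/2)/(t/2)]$. For $e$ in direction $i$, the quantity $b(V_e-p\cdot x_e)$ equals

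$$\ln\cosh\frac{bhp_i}2,\qquad \Upsilon(bhp_i)+\sum_j\Upsilon(bhp_j),\qquad \Upsilon(bhp_i)-2\sum_j\Upsilon(bhp_j)$$

for $V^{\rm H}$, $V^{\rm res}$ and $V^{\rm con}$ respectively. We have $0\le\Upsilon(t)\le\ln\cosh(t/2)\le\min(|t|/2,t^2)$. Hence each of these rules has the form

$$V_e=p\cdot x_e+\gamma(p)+\gamma_i(p),\qquad 0\le\gamma_i(p)\le h|p_i|/2.\tag{10}$$

On a general landscape, Taylor's theorem gives for the same three rules

$$|V_e-\eta(x_e)|\le Ch\,\psi(|\nabla\eta(x_e)|)+Ch^2M(x_e),\tag{11}$$

where

$$\psi(t)=\min(t,\,bht^2),\qquad M(x)=\max_{|\alpha|\le3}\ \max_{|y-x|\le20}|\partial^\alpha\eta(y)|.$$

For a multi-index, $|\alpha|$ denotes its order. The problem is thus to estimate slopes and curvatures under the weight $m$.

### 2.4 Gaussian notation

Let $B(x)$ be the unit cube centered at $x$, and write $f_x=f(\cdot-x)$. Let $w$ be the convolution of $K$ with the probability density proportional to $e^{-|x|}$, periodized. Then $\int w\le C$ and $|\partial^\alpha K|\le C_\alpha w$. Also, $w$ changes by a bounded factor over bounded distances.

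If $\xi$ is a linear functional of $\eta$ and $g(y)=\mathbb E[\xi\eta(y)]$, the Cameron–Martin formula reads

$$\mathbb E\,Y(\eta+g)=e^{-\operatorname{Var}\xi/2}\,\mathbb E[e^\xi Y(\eta)].\tag{12}$$

We call $g$ the shift of $\xi$. Finally, Sobolev's inequality gives

$$\max_{B(x)}M\le C\operatorname*{avg}_{|\alpha|\le d+4,\ |y|\le21}|\partial^\alpha\eta(x+y)|.\tag{13}$$

## 3. Rare Traps and Barriers Are Bypassed

### 3.1 A preliminary bound

The first estimate loses a factor exponential in $b$. That loss is removed in Sec. 4.

**Lemma 1.** *Let $y_1,\dots,y_n$ be points of the torus, with at most $\kappa$ in any unit cube. Then $\mathbb Ee^{\sum_iM(y_i)}\le C_\kappa^n$, and for every $z$,*

$$\int dx\;\mathbb E\Big[m(B(x+z))\,e^{\sum_iM(x+y_i)}\Big]\le C_\kappa^ne^{C_\kappa b}.$$

*Proof.* By Eq. (13) and Jensen's inequality, the exponential is at most $2^n$ times an average of terms $e^\xi$, with

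$$\xi=C\sum_i\pm\,\partial^{\alpha_i}\eta(x+y_i+y_i'),\qquad |y_i'|\le21.$$

The shift $g$ of such a $\xi$ satisfies $|g|\le C\sum_iw_{x+y_i}\le C_\kappa$, and $\operatorname{Var}\xi\le C_\kappa n$. This proves the first claim.

Let primes refer to the landscape $\eta+g$. The two Euler–Lagrange equations give, for periodic $\varphi$,

$$\sum_ec'_e\nabla_e(u'-u)\nabla_e\varphi=\sum_e(c_e-c'_e)\nabla_eu\,\nabla_e\varphi.\tag{14}$$

Taking $\varphi=u'-u$ yields

$$\sum_e c'_e[\nabla_e(u'-u)]^2\le\sum_e\frac{(c_e-c'_e)^2}{c'_e}(\nabla_eu)^2.$$

Moreover $|\ln(c_e'/c_e)|\le b\max_{Q_e}|g|$, so the total dissipation changes by a factor of at most $e^{C_\kappa b}$. It follows that for every set $A$,

$$m'(A)\le e^{C_\kappa b}\Big[m(A)+\sum_im(w_{x+y_i})\Big].$$

Apply Eq. (12) and integrate over $x$, using $\int m(B(x))\,dx=1$ and $\int m(w_x)\,dx\le C$. ∎

### 3.2 Dissipation at extreme energies

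**Lemma 2.** *For each $\kappa\ge1$ there is a level $\ell=\ell(\kappa,d)$ such that, for every $z$,*

$$\int dx\;\mathbb E\Big[e^{\kappa|\eta(x+z)|}\sum_{x_e\in B(x)}m_ee^{b|V_e|}\Big]\le e^{b\ell}.$$

*Proof.* We enclose $B(x)$ in a shell of moderate energies, and bound the voltages and currents inside by those in the shell.

*The shell.* Lift the landscape to $\mathbb R^d$. Call $y\in x+\mathbb Z^d$ bad if $M(y)>\ell_0$, where $\ell_0$ is chosen below. Let $S$ be the nearest-neighbor component of $x$ in the union of $\{x\}$ and the bad points. Suppose first that $n=|S|\le L/2$.

Let $\partial S$ consist of the neighbors of $S$ in the infinite component of its complement. These points are not bad. For $d\ge2$, the set $\partial S$ is connected when diagonal steps are allowed [13]. **This is the step that fails in one dimension.**

Let $\Omega$ be the union of the closed unit cubes centered on $S$ and on its holes. Let $\Gamma$ be the set of points within distance 8 of $\partial S$. Put $J_e=c_e\nabla_eu$. Since $|V_e|\le\ell_0$ on $\Gamma$,

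$$W:=\sum_{x_e\in\Gamma}\big[(\nabla_eu)^2+J_e^2\big]\le2e^{b\ell_0}\sum_{x_e\in\Gamma}c_e(\nabla_eu)^2 .$$

Set

$$M_*=2+\max_{k\in\mathbb Z^d,\,|k|\le n}M(x+k),\qquad N=\Big\lceil\frac1{bM_*h}\Big\rceil,\qquad r=Nh.$$

Then $(bM_*)^{-1}\le r\le1$. Consider lattice boxes $\Lambda$ of radius $r$ with centers in $r\mathbb Z^d$. A *shell box* has its center within 5 of $\partial S$. An *inner box* has its center within 1 of $\Omega$. For both kinds,

$$(\operatorname{osc}_\Lambda u)^2\le CN^{2-d}\sum_{2\Lambda}(\nabla u)^2,\qquad \sum_\Lambda(\nabla u)^2\le CN^{d-2}(\operatorname{osc}_{2\Lambda}u)^2.\tag{15}$$

For $N=1$ these bounds are immediate. For $N\ge2$ we have $r\le2/(bM_*)$, so the conductances in $2\Lambda$ have bounded ratios. The first bound is then the mean-value inequality for uniformly elliptic networks [14] combined with Poincaré's inequality. The second is Caccioppoli's inequality.

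*Voltages.* There are at most $Cnr^{-d}$ shell boxes, and they form a connected overlapping family. By Eq. (15), the oscillation of $u$ on their union is at most $Cnr^{-d}N^{1-d/2}W^{1/2}$. The maximum principle extends this bound to all sites within distance 3 of $\Omega$. Covering the edges of $B(x)$ by $Cr^{-d}$ inner boxes, we obtain

$$\sum_{x_e\in B(x)}(\nabla_eu)^2\le Cn^2r^{-3d}W.$$

*Currents.* Let $\chi$ be a 1-Lipschitz cutoff equal to 1 within distance 2 of $\Omega$ and to 0 beyond distance 3. Put $\Phi=\sum_e|J_e||\nabla_e\chi|$. Only edges in $\Gamma$ contribute, so $\Phi^2\le Cnh^{2-d}W$.

Test Kirchhoff's law against $\chi\mathbf 1_{\{u>t\}}$. This shows that the edges in $\{\chi=1\}$ on which $u$ crosses the level $t$ carry a total absolute current of at most $\Phi$. Hence, in an inner box, $|J_e|\le\Phi$. Integrating over $t$ also gives $\sum_\Lambda|J||\nabla u|\le\Phi\operatorname{osc}_\Lambda u$. Using the first fact when $N=1$, and the second with Eq. (15) when $N\ge2$, we get

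$$\sum_\Lambda J^2\le C\Phi N^{1-d/2}\Big(\sum_{2\Lambda}J^2\Big)^{1/2}.$$

Let $A_*$ be the maximum of the left side over inner boxes. The double of an inner box is covered by $3^d$ inner or shell boxes. Therefore

$$A_*\le C(nr^{2-d}W)^{1/2}(A_*+W)^{1/2},$$

which gives $A_*\le Cnr^{2-d}W$. Since $(\nabla_eu)^2+J_e^2\ge e^{b|V_e|}c_e(\nabla_eu)^2$, the voltage and current bounds combine to

$$\sum_{x_e\in B(x)}m_ee^{b|V_e|}\le Cn^2(bM_*)^{3d}e^{b\ell_0}\,m(\Gamma).\tag{16}$$

*Summation over shapes.* There are at most $C^n$ shapes $S-x$ of size $n$. The indicator of a given shape is at most $\exp\sum_{y\in S\setminus\{x\}}[M(y)-\ell_0]$. The set $\Gamma$ is covered by $Cn$ unit cubes. Also

$$M_*^{3d}\le C\sum_{|k|\le n}e^{M(x+k)},\qquad \kappa|\eta(x+z)|\le\lceil\kappa\rceil M(x+z).$$

By Lemma 1, the shapes with $n\le L/2$ contribute at most

$$b^{3d}e^{b\ell_0+C_\kappa b}\sum_{n\ge1}C_\kappa^ne^{-(n-1)\ell_0},$$

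where $C_\kappa$ does not depend on $\ell_0$. The series converges if $\ell_0$ is a large constant.

If $|S|>L/2$, then $S$ contains a connected set of $\lfloor L/2\rfloor$ points including $x$. By the first claim of Lemma 1, this has probability at most $e^{-L}$ for large $\ell_0$. The integrand is always at most $e^{\kappa|\eta(x+z)|+bM(x)}$. By Cauchy–Schwarz, this event contributes at most 1 for large $L$. Since $b\ge1$, the total is at most $e^{b\ell}$ for a suitable constant $\ell$. ∎

## 4. Gaussian Spatial Correlations: Statistics of the Bottlenecks

### 4.1 Response to a local change of the landscape

Define the monotone functional

$$\Psi(g)=\int dx\;\mathbb E[F(\eta+g_x)-F(\eta)].$$

**Proposition 3.** *For every $\kappa\ge1$, $\ \Psi(\kappa w)-\Psi(-\kappa w)\le C_\kappa$.*

The point is that the bound does not depend on temperature. The use of Cameron–Martin shifts in place of local resampling follows Severo [10]. The covariance estimate in Step 3 is related to Muirhead's sprinkled decoupling inequality [15].

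*Proof.* Put

$$X(\kappa)=\sup_z\int dx\;\mathbb E\big[m(B(x))e^{\kappa|\eta(x+z)|}\big].$$

This is nondecreasing in $\kappa$, and finite for each $L$. We derive a closed inequality for $X$.

*Step 1: $X$ controls the derivative of $\Psi$.* Suppose $g+tw_z=K*\mu$, where the signed measure $\mu$ has total variation at most $\kappa$. The translate of this function by $x$ is the shift of $\xi=\int\eta(x+y)\,\mu(dy)$. By Jensen's inequality, $e^\xi$ is at most an average of terms $e^{\kappa|\eta(x+y)|}$. Also

$$\max_{Q_e}w_{x+z}\le C\int w(y)\,\mathbf 1\{x_e\in B(x+z+y)\}\,dy.$$

Equations (8) and (12) therefore give

$$\frac d{dt}\Psi(g+tw_z)\le CX(\kappa).\tag{17}$$

In particular, it suffices to prove $X(\kappa)\le C_\kappa$.

*Step 2: increments of $\Psi$ control $X$.* Let $B'(x)$ be the cube of radius 10 about $x$. For any linear functional $\xi$ with shift $g$, and for $0<\tau\le1$,

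$$\mathbb E\big[m(B'(x))e^\xi\big]\le\frac{Ce^{\operatorname{Var}\xi}}\tau\,\mathbb E\big[F(\eta+g+\tau K_x)-F(\eta+g-\tau K_x)\big].\tag{18}$$

To see this, integrate the lower bound in Eq. (8) over $|t|\le\tau$, noting that $K_x\ge c$ near $B'(x)$. Then apply Eq. (12) to $\xi+t\eta(x)$, and use $\int_{-\tau}^\tau e^{t\eta(x)}dt\ge2\tau$.

Fix $\kappa_0\ge1$ and let $\kappa\in[\kappa_0,\kappa_0+4]$. For the rest of the proof, constants may depend on $\kappa_0$. Let $g^\pm=\varsigma\kappa K_z\pm\tau K$, with $\varsigma\in\{-1,1\}$. Equation (18) gives

$$X(\kappa)\le\frac C\tau\sup_{z,\varsigma}\big[\Psi(g^+)-\Psi(g^-)\big].\tag{19}$$

*Step 3: raising a region to a fixed level has bounded cost.* Let $\ell=\ell(\kappa_0+6,d)$ be the level in Lemma 2, and let $R\ge1$. Let $\mathcal E_x$ be the set of edges with midpoint within $R+1$ of $x$ or of $x+z$. Let $G_x(\eta)$ be the value of $F$ after $V_e$ is replaced by $\max(V_e,\ell)$ on $\mathcal E_x$. We claim that

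$$\int dx\;\mathbb E[G_x-F]\le e^{CR^d}.\tag{20}$$

Cover the cubes $Q_e$, $e\in\mathcal E_x$, by $n\le CR^d$ unit cubes $B(x+y_j)$, with the $y_j$ independent of $x$. Call their union $\mathcal B$, and put

$$Z=\min\big\{1,\ (\min_{\mathcal B}\eta-\ell)_+\big\}.$$

Both $G_x$ and $Z$ are nondecreasing in $\eta$, and $G_xZ=FZ$. Pitt's theorem [16] states that nondecreasing functionals of a Gaussian field with nonnegative covariance are positively correlated. Hence

$$\mathbb EG_x-\mathbb EF\le\frac{\operatorname{Cov}(F,Z)}{\mathbb EZ}.$$

By Eq. (12), the event that $\eta\ge\ell+1$ on one unit cube has probability at least $c$. Pitt's theorem then gives $\mathbb EZ\ge c^n$.

For the numerator we use the Gaussian covariance formula for Lipschitz functionals [17]:

$$\operatorname{Cov}(F,Z)=\int_0^1\mathbb E\big[\partial_{f_t}F(\eta)\big]\,dt.$$

Here $\partial_f$ is the derivative in the direction $f$. The function $f_t$ is the Cameron–Martin gradient of $Z$ at $t\eta+\sqrt{1-t^2}\,\tilde\eta$, where $\tilde\eta$ is an independent copy of $\eta$. This gradient is either zero or $K_y$ for a minimizing point $y\in\mathcal B$. Thus $0\le f_t\le C\sum_jw_{x+y_j}$.

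By Eq. (8), $\operatorname{Cov}(F,Z)\le C\sum_j\mathbb E\,m(w_{x+y_j})$. The integral of this over $x$ is at most $Cn$, which proves Eq. (20).

The same argument with signs reversed applies when $V_e$ is replaced by $\min(V_e,-\ell)$ on $\mathcal E_x$. The integrated mean decrease of $F$ is then at most $e^{CR^d}$.

*Step 4: changes beyond that level add little.* Given $0<\delta\le1/2$, choose $R=C\ln(2/\delta)$ so that $|g^\pm|\le\delta(w+w_z)$ at distances greater than $R$ from both $0$ and $z$.

Put $\hat g=g^+-\delta(w+w_z)$, and let $V'$ and $m'$ refer to $\eta+\hat g_x$. Then $V'_e\le V_e(\eta)$ off $\mathcal E_x$. Obtain $V''$ by replacing $V'_e$ with $\min(V'_e,\ell)$ on $\mathcal E_x$. Monotonicity gives $F(V'')\le G_x(\eta)$. Using the minimizer for $V'$ as a trial potential for $V''$,

$$F(V')-F(V'')\le\frac1b\sum_{e\in\mathcal E_x}m'_ee^{b(V'_e-\ell)}.$$

Now $\hat g=K*\mu$ with $\mu$ of total variation at most $\kappa_0+6$. Equation (12), Jensen's inequality and Lemma 2 bound the integrated mean of the right side by $CR^d$. Together with Eq. (20), this gives $\Psi(\hat g)\le e^{CR^d}$. By Eq. (17),

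$$\Psi(g^+)\le e^{CR^d}+C\delta X(\kappa+\tau+2\delta).\tag{21}$$

For $g^-$ we need Thomson's bound: for any two networks $c'$ and $c''$,

$$\sigma_L'/\sigma_L''\le\sum_em'_e\,c'_e/c''_e.\tag{22}$$

It follows from $\sum c'\nabla u'\nabla u''=\sum c'(\nabla u')^2$ by Cauchy–Schwarz.

Now take $\hat g=g^-+\delta(w+w_z)$, and put $V''_e=\max(V'_e,-\ell)$ on $\mathcal E_x$. Equation (22) gives

$$F(V'')-F(V')\le\frac1b\sum_{e\in\mathcal E_x}m'_ee^{b(-V'_e-\ell)}.$$

Lemma 2 and the reversed form of Step 3 show that $-\Psi(g^-)$ also obeys the bound (21).

*Step 5: iteration.* Insert these bounds in Eq. (19), and take $\delta$ to be a small constant multiple of $\tau$. This gives

$$X(\kappa)\le\frac C\tau\,e^{C\ln^d(C/\tau)}+\frac12X(\kappa+2\tau).$$

Iterate from $\kappa_0$ with $\tau=j^{-2}$ for $j=1,2,\dots$. The arguments stay below $\kappa_0+4$. The remainder tends to zero because $X(\kappa_0+4)$ is finite. Therefore

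$$X(\kappa_0)\le C\sum_{j\ge1}2^{-j}j^2e^{C\ln^d(Cj^2)}.$$

The sum converges and does not depend on $b$, $h$ or $L$. ∎

### 4.2 Curvature at the bottlenecks

Define the centered differences

$$\zeta_i(x)=\frac{\eta(x+he_i/2)-\eta(x-he_i/2)}h .$$

For an edge $e$ in direction $i$, $|\nabla_e\eta|=h|\zeta_i(x_e)|$.

**Lemma 4.** *For every $\kappa\ge1$ and every measurable set $A\subset[-\kappa,\kappa]^d$,*

$$\langle e^{\kappa M}\rangle\le C_\kappa,\qquad \sum_e\mathbb E\big[m(B'(x_e))\,\mathbf 1\{\zeta(x_e)\in A\}\big]\le C_\kappa h^{-d}\operatorname{vol}(A).\tag{23}$$

*Proof.* By Eq. (13) and Jensen's inequality, the first bound reduces to bounding $\int dx\,\mathbb E[m(B(x))e^\xi]$ for $\xi=\pm C\kappa\,\partial^\alpha\eta(x+y)$. The shift of $\xi$ is at most $C_\kappa w_x$ in absolute value. Equation (18), monotonicity and Proposition 3 give the result.

For the second bound, reflection symmetry shows that the components of $\zeta(x)$ are independent of one another and of $\eta(x)$. Their variances lie between positive constants. Write $\eta=\eta^\circ+\zeta(x)\cdot g$, where $\eta^\circ$ is independent of $\zeta(x)$ and $g$ is deterministic. Then $|g|\le Cw_x$, and the shift of $\eta^\circ(x)$ for the field $\eta^\circ$ is still $K_x$.

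For $q\in A$, the proof of Eq. (18), with $\xi=0$, gives

$$\mathbb E[m(B'(x))\mid\zeta(x)=q]\le C\,\mathbb E\big[F(\eta^\circ+q\cdot g+K_x)-F(\eta^\circ+q\cdot g-K_x)\big].$$

The event $|\zeta(x)|\le1$ is independent of $\eta^\circ$ and has probability at least $c$. On that event, both arguments of $F$ lie between $\eta-C_\kappa w_{x'}$ and $\eta+C_\kappa w_{x'}$ for every $x'\in B(x)$. The right side is therefore at most

$$C\int_{B(x)}dx'\;\mathbb E\big[F(\eta+C_\kappa w_{x'})-F(\eta-C_\kappa w_{x'})\big].$$

Integrate over $q\in A$ against the bounded density of $\zeta(x)$. Then sum over the midpoints $x=x_e$ and apply Proposition 3. ∎

### 4.3 Roughness increments: upper bound

Put $\rho=h+b^{-1/2}$.

**Lemma 5.** *Suppose that the rule is one of the following:*

*(i) $V^{\rm M}$;*

*(ii) a convex combination of $V^-$ and $V^+$;*

*(iii) a convex combination of $V^{\rm H}$, $V^{\rm res}$ and $V^{\rm con}$, with $bh^2\le1$.*

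*Then $\langle\psi(|\nabla\eta|)\rangle\le Ch$ and $\langle|\nabla\eta|\rangle\le C\rho$.*

*Proof.* We use a lattice form of the Rellich–Pohozaev identity. Fix a lattice step $v=\pm he_i$, and let $\partial_v$ be the derivative along its unit direction. Let $M_2(x)$ be the largest absolute second derivative of $\eta$ within distance 4 of $x$. For a large constant $C_0$, set

$$\theta(x)=\big(\partial_v\eta(x)-C_0hM_2(x)\big)_+ .$$

If $\theta(x)>0$, then $\partial_v\eta\ge\theta(x)$ within distance $3h$ of $x$. By monotonicity of the rule, every edge $e$ at such a site satisfies

$$c_e\le e^{-bh\theta(x)}c_{e-v}.\tag{24}$$

Also, $\theta$ changes by at most $ChM$ over a distance $2h$. Here and below, $M$ may be evaluated at the midpoint of any of the neighboring edges involved.

We first show that each edge $e$ with $\nabla_e\theta\ne0$ has an endpoint $y$ for which $e'=\{y-v,y\}$ satisfies

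$$c_e\le e^{CM}c_{e'}.\tag{25}$$

Choose an endpoint $\tilde x$ with $\theta(\tilde x)>0$, and put $p=\nabla\eta(\tilde x)$. Let $y$ be an endpoint that minimizes $p\cdot y$.

In case (i), $V_{e'}=\eta(y)\le V_e$. In the other cases, linearize $\eta$ at $\tilde x$. This changes $V_e$ and $V_{e'}$ by at most $Ch^2M_2(\tilde x)$.

In case (ii), the linearized difference $V_e-V_{e'}$ is at least $p\cdot v/2\ge C_0h^2M_2(\tilde x)/2$. This exceeds the linearization error when $C_0$ is large. In case (iii), the linearized difference is nonnegative by Eq. (10), and $bh^2M_2\le M$. This proves Eq. (25).

Write $e=\{x,y\}$ with this choice of $y$, choosing arbitrarily if $\nabla_e\theta=0$. Put $\theta_e=\theta(x)$ and $\Delta(z)=u(z-v)-u(z)$. Testing Kirchhoff's law against the periodic function $\theta\Delta$ gives

$$0=\sum_ec_e\nabla_eu\,\big[\theta_e(\nabla_{e-v}u-\nabla_eu)+\Delta(y)\nabla_e\theta\big].$$

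Apply the inequality $2t(t'-t)\le t'^2-t^2$ to the first term, followed by Eq. (24). Bound the second term with Eq. (25). The result is

$$\sum_e\theta_em_e\le\sum_e\theta_ee^{-bh\theta_e}m_{e-v}+Ch\sum_eM(x_e)e^{CM(x_e)}m_e .$$

Shift the index in the first sum on the right. Then use $|\theta_{e+v}-\theta_e|\le ChM$ and $t(1-e^{-bht})\ge\psi(t)/2$. Lemma 4 yields $\langle\psi(\theta_{e+v})\rangle\le Ch$.

Finally, $|\nabla\eta(x_e)|\le\max_v\theta_{e+v}+ChM(x_e)$, where $\theta$ is defined separately for each $v$. Since $\psi(t+t')\le4\psi(t)+4t'$, the first claim follows. The second follows from $t\le\psi(t)+[\psi(t)/(bh)]^{1/2}$ and Jensen's inequality. ∎

### 4.4 Roughness increments: lower bound

**Lemma 6.** *For the Metropolis rule there is $\delta=\delta(d)>0$ such that*

$$\big\langle\mathbf 1\{|\nabla_e\eta|>\delta h\rho\}\big\rangle\ge\tfrac12 .$$

*Proof.* Call $e$ typical if $M(x_e)\le C_1$ and $|\nabla\eta(x_e)|\le C_1\rho$. By Lemmas 4 and 5, we can fix $C_1$ so that the other edges have mean total weight at most $1/4$.

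Let $N=\lceil1/(\sqrt b\,h)\rceil$, so that $\rho/2\le Nh\le\rho$. Cover the edges by lattice boxes $\Lambda$ of radius $Nh$ whose triples have bounded overlap. We claim that, if $\Lambda$ contains a typical edge,

$$\Big(\operatorname*{avg}_{e\subset\Lambda}m_e^{d/(d-1)}\Big)^{(d-1)/d}\le CN^{-d}m(3\Lambda).\tag{26}$$

This is immediate for $N\le10$. For $N>10$ we have $\rho\le2b^{-1/2}$, and $|\nabla\eta|\le Cb^{-1/2}$ on $4\Lambda$. The conductances in $3\Lambda$ therefore have bounded ratios, and $|c_{e+he_j}/c_e-1|\le C/N$.

Apply Eq. (14) to the network translated by $he_j$. Put $\Delta=u(\cdot+he_j)-u$ and $\varphi=\chi^2\Delta$, where $\chi$ is a cutoff between $\Lambda$ and $2\Lambda$. This gives the Caccioppoli estimate

$$\sum_\Lambda(\nabla\Delta)^2\le CN^{-2}\sum_{3\Lambda}(\nabla u)^2 .$$

The Sobolev embedding $H^1\subset L^{2d/(d-1)}$, applied to $\Delta$ on $\Lambda$ for each $j$, proves Eq. (26).

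Let $f_\Lambda$ be the fraction of edges in $\Lambda$ that are typical and have $|\nabla_e\eta|\le\delta h\rho$. For such an edge in direction $i$, we have $|\zeta_i(x_e)|\le\delta\rho$ and $|\zeta(x_e)|\le C\rho$. Thus $\zeta(x_e)$ lies in a bounded set of volume at most $C\delta\rho^d$. By Eq. (23),

$$\mathbb E\sum_\Lambda m(3\Lambda)f_\Lambda\le CN^{-d}h^{-d}\delta\rho^d\le C\delta.$$

By Eq. (26) and two applications of Hölder's inequality, these edges have mean total weight at most

$$C\,\mathbb E\sum_\Lambda m(3\Lambda)f_\Lambda^{1/d}\le C\delta^{1/d}.$$

Choose $\delta$ so that this is at most $1/4$. ∎

## 5. Recovery of the Continuum Law

### 5.1 Proof of the theorem

**(a)** By Eq. (9) and monotonicity, both $\sigma_L(V)$ and $\sigma_L^{\rm c}$ lie between $\sigma_L(V^+)$ and $\sigma_L(V^-)$. We have $V_e^+-V_e^-\le Ch|\nabla\eta(x_e)|+Ch^2M(x_e)$. Equation (7) and Lemmas 4 and 5 give

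$$\mathbb E\ln\frac{\sigma_L(V^-)}{\sigma_L(V^+)}\le Cbh\rho=C(s+s^2).$$

**(b)** For $s\ge1$ this follows from (a). For $s\le1$, apply Eq. (7) between $V^{\rm H}$ and each of $V^{\rm res}$ and $V^{\rm con}$. By Eq. (11) and Lemmas 4 and 5, both mean logarithmic ratios are at most $Cbh^2=Cs^2$ in absolute value. Equation (9) completes the proof.

**(c)** From Eq. (4),

$$c_e^{\rm M}/c_e^{\rm H}=\tfrac12\big(1+e^{-b|\nabla_e\eta|}\big)\in\big[\tfrac12,1\big].$$

Hence $\ln(D_{\rm H}/D_{\rm M})\le\ln2$. Together with (a), this gives the upper bound.

For the lower bound, apply Eq. (22) with the Metropolis weights, and then Lemma 6:

$$\mathbb E\ln\frac{\sigma_L(V^{\rm H})}{\sigma_L(V^{\rm M})}\ge\tfrac12\big\langle1-e^{-b|\nabla_e\eta|}\big\rangle\ge\tfrac14\big(1-e^{-\delta bh\rho}\big)\ge c\min(s,1).$$

**(d)** We use Keller–Dykhne duality [5,6], which follows by rotating the trial currents of Sec. 2.2 through a right angle. It states that a stationary ergodic planar medium has $\sigma=1$ if the law of its conductivity has the symmetry of the square and is invariant under inversion. Since $\eta$ and $-\eta$ have the same law, $D_{\rm c}=D_0e^{-b^2/2}$. Part (a) now gives the upper bound in Eq. (5).

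Duality also applies to the landscape $\eta^\square$ that equals $\eta(x)$ on the square of side $h$ centered at each site $x$. Since $V^{\rm res}(\eta^\square)=V^{\rm H}(\eta)$, the second inequality in Eq. (9) gives $\sigma(V^{\rm H})\le1$. Thus $D_{\rm H}\le D_{\rm c}$, and (c) gives the lower bound. ∎

### 5.2 Comparison and interpretation

In one dimension $\sigma=1/\mathbb Ec_e^{-1}$, so $D_{\rm H}=D_{\rm c}=D_0e^{-\beta^2\epsilon^2}$ for every $\lambda$. The denominator of Eq. (2) is therefore exactly $D_{\rm H}/D_{\rm M}$. Part (c) determines the size of the same correction in all higher dimensions.

| | $d=1$ (Refs. [1,2]) | $d\ge2$ (this work) |
|---|---|---|
| Continuum law | $D_0e^{-\beta^2\epsilon^2}$ | $D_0e^{-\beta^2\epsilon^2/2}$ for $d=2$, by duality |
| Order of $\ln(D_{\rm H}/D_{\rm M})$ | $\min(\beta\epsilon\,a/\lambda,\,1)$ | $\min(\sqrt{\beta\epsilon}\,a/\lambda,\,1)$ |
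| Metropolis hopping recovers the continuum when | $\lambda\gg\beta\epsilon\,a$ | $\lambda\gg\sqrt{\beta\epsilon}\,a$ |

For example, take $\lambda/a=(\beta\epsilon)^{3/4}$ and lower the temperature. Then $D_{\rm M}/D_{\rm c}$ tends to $1/2$ on the line and to $1$ in every higher dimension.

The two scales have a simple heuristic meaning. On the line, the resistance comes from rare barriers of height about $\beta\epsilon^2$, whose tops have thermal width $\lambda/(\beta\epsilon)$. In higher dimensions the current goes around these barriers. It crosses saddles of ordinary curvature $\epsilon/\lambda^2$, whose thermal width is $\lambda/\sqrt{\beta\epsilon}$. In either case, the lattice spacing must resolve the relevant width.

## 6. Implications and Outlook

The restoration of continuum diffusion by spatial correlations, previously established on the line, holds in every dimension. Above one dimension it needs a parametrically shorter correlation length, and it holds for every local rule. At fixed $\lambda$, part (a) also bounds the shift in activation energy caused by the lattice:

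$$\limsup_{\beta\to\infty}\beta^{-1}|\ln(D/D_{\rm c})|\le C\epsilon a^2/\lambda^2 .$$

Parts (b) and (c) show that the leading correction comes from the choice of Metropolis rates. It is first order in $a/\lambda$, whereas heat-bath rates on the same landscape leave an error of at most second order.

Several questions remain open. We have not evaluated the constants, nor shown that the $s^2$ term in (a) is attained at large $s$. For $d\ge3$ we give no closed form for $D_{\rm c}$, and our lower bound on $\ln(D_{\rm c}/D_{\rm M})$ covers only $s$ below a fixed constant. For $d=2$, the condition $s\to0$ is necessary and sufficient over the whole range $\beta\epsilon\ge1$, $a\le\lambda$.
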